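\documentclass[epj]{svjour}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Up}{{\Uparrow}}
\newcommand{\Dn}{{\Downarrow}}
\newcommand{\Scs}{\mathrm{Scs}}

\begin{document}

\title{Steady Schr\"odinger cat state of a locally driven Ising chain
with optimal relaxation time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{
A local Markovian dynamics cannot have the Schr\"odinger cat state of a long
chain as its unique steady state, but it can come close. We determine the
cost of a given accuracy. We construct a chain of $n$ two-level systems with
nearest-neighbour couplings, no auxiliary system and a single jump operator.
It describes a periodically driven Ising chain with one end in contact with
a cold reservoir. Its steady state is unique and pure, and its infidelity
with the cat state is at most any prescribed $\varepsilon$. The relaxation
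time is of order $n/\sqrt\varepsilon$, with an extra factor of at most
$\ln n$ for the worst initial states. We prove that, for
$\varepsilon\ge2^{-n}$, every local dynamics of bounded strength needs a time
of order $n/\sqrt\varepsilon$. Under dephasing at rate $\kappa$, the smallest
possible steady infidelity is of order $(n^2\kappa)^{2/3}$, unless this is
exponentially small in $n$, and the same chain attains it.
\PACS{{03.65.Yz}{Decoherence; open systems; quantum statistical methods}
\and {03.65.Ud}{Entanglement and quantum nonlocality}
\and {05.70.Ln}{Nonequilibrium and irreversible thermodynamics}}
}

\maketitle

\section{Introduction}

An environment usually turns a superposition of macroscopically distinct
states into a mixture. A suitably designed one can instead drive a system
towards an entangled state and restore this state after a disturbance
\cite{Kraus,VWC}. The Schr\"odinger cat state, or GHZ state, of $n$ two-level
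systems (TLS) is a hard case. No local observable reveals the relative phase
of its all-spin-up and all-spin-down components. Accordingly, a local
Lindblad equation for a long chain cannot have it as its unique steady state
\cite{TV}, even with auxiliary systems \cite{MS}.

Camalet showed that an Ising chain coupled to a heat reservoir and to a
monochromatic field can nevertheless relax to a cat state \cite{Cam}. In that
model, the dominant coupling to the reservoir is collective, since all the
TLS interact with the same bath operator. The cat state is obtained in nested
limits of weak couplings and low temperature, and no bound on the relaxation
time is given. Under the conditions on the fields and the temperature assumed
there, the transfer rates between the two cat states carry an activation
factor smaller than $e^{-n}$.

Later schemes rely on other resources. Reiter, Reeb and S\o rensen reach an
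infidelity $\varepsilon$ in a time of order
$n^{3/2}\varepsilon^{-1/2}\ln n\,\ln(1/\varepsilon)$ \cite{RRS}. They use
four-level atoms, two oscillators shared by all the atoms, and a number of
driving frequencies proportional to $n$. Martin and Sarlette use only local
couplings, but need clock ancillas or a third level on each site \cite{MS}.
Their intrinsic infidelity is the fraction of time spent resetting the chain,
so their slowest time scale grows as $1/\varepsilon$. Apart from a
construction for $n=4$ \cite{JTV}, they leave open whether an approximate cat
state can be stabilized efficiently with the TLS alone. Recently, Debecker et
al. obtained cat-like steady states of Ising chains with independent local
baths \cite{Deb}. The parity that distinguishes the two cat states is then
conserved, and has to be supplied by the initial state.

As for limitations, creating a cat state by local means takes a time
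proportional to $n$ \cite{BHV}, and dissipation does not remove such
light-cone bounds \cite{KP}. They do not diverge as $\varepsilon\to0$. A
diverging bound is known for pure steady states whose bipartite entanglement
approaches its maximum \cite{PC}, but a cat state is far from that regime.

In this paper, we obtain a steady cat state with strictly local couplings and
show that it is reached as fast as locality permits. Our chain has no
auxiliary system, and only its first TLS touches the reservoir. Its steady
state is exactly pure at finite couplings. For an infidelity $\varepsilon$,
it relaxes in a time of order $n/\sqrt\varepsilon$, up to a factor $\ln n$
for the worst initial states. This answers the question of Ref.~\cite{MS},
and gains a factor $\sqrt n$ over the bound of Ref.~\cite{RRS} without any
shared mode. We then prove a lower bound of order $n/\sqrt\varepsilon$ for
all local Markovian dynamics, time-dependent ones included. Finally, we
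determine the best steady fidelity compatible with dephasing, up to a
constant factor in the infidelity.

Two ingredients of the construction come from earlier work. Letting two
excitation paths interfere, so that only one cat state is pumped, is the
mechanism of Refs.~\cite{Cam,RRS}, and the latter also obtains the dependence
$\varepsilon^{-1/2}$ by narrowing a resonance. Cooling all the modes of a
quadratic lattice through one site is a known way to produce pure entangled
states \cite{YC,PWYC}. With uniform couplings, it usually takes a time of
order $n^3$ \cite{Pro,Lin}. The graded couplings used below avoid this
slowdown.

Section~\ref{sec:model} defines the model, and section~\ref{sec:H} maps it to
free fermions. The asymptotic state and the relaxation rate are derived in
section~\ref{sec:as}. Section~\ref{sec:cat} contains the general lower
bounds, their comparison with our chain, and the effects of noise, of
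temperature and of a strictly monochromatic drive. We conclude in
section~\ref{sec:concl}. The connection with the driven Ising chain and three
technical estimates are given in the Appendices.

\section{Model}\label{sec:model}

We take $n=2N\ge4$ TLS with Pauli operators $\sigma^{x,y,z}_j$, and set
$\hbar=k_B=1$. The states with all $\sigma^z_j$ equal to $1$ and to $-1$ are
denoted by $\ket\Up$ and $\ket\Dn$. The two cat states are
\begin{equation}
\ket{\Scs^\pm}=2^{-1/2}\big(\ket\Up\pm\ket\Dn\big),
\end{equation}
and $\rho_\pm$ are the corresponding projectors. The target is $\rho_-$, and
the infidelity of a state $\rho$ is $1-\bra{\Scs^-}\rho\ket{\Scs^-}$.

The chain obeys the master equation
\begin{equation}
\partial_t\rho={\cal L}\rho=-i[H,\rho]
+\gamma\Big(c\rho c^\dag-\frac12\{c^\dag c,\rho\}\Big),\label{ME}
\end{equation}
where
\begin{align}
H&=\frac12\sum_{j=1}^{n-1}\big(\beta_j\sigma^z_j\sigma^y_{j+1}
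-\alpha_j\sigma^y_j\sigma^z_{j+1}\big),\label{H}\\
c&=\frac12\sigma^x_1(\sigma^z_2-\sigma^z_1).
\end{align}
The jump operator $c$ removes a domain wall from the first bond.

All the couplings are fixed by an energy $J$ and a number
$\theta\in(0,1/2]$. With $\Lambda=J/\sqrt{n-1}$, we choose
\begin{equation}
\gamma=2\theta J,\quad\alpha_1=\theta\Lambda,\quad
\alpha_j=\Lambda\sqrt{n-j}\quad(j\ge2).\label{alpha}
\end{equation}
To specify the $\beta_j$, we define, for $0\le k\le N-1$,
\begin{equation}
p_k=\prod_{i=1}^k\frac{n-2i-1}{n-2i},\qquad S_k=1+\theta^2(1-p_k),
\end{equation}
so that $p_0=S_0=1$. For $1\le k\le N-1$, the angle $\phi_k\in(0,\pi/2)$ is
given by $\cos^2\phi_k=S_{k-1}/S_k$, and
\begin{gather}
\beta_{2k-1}=\alpha_{2k}/\cos\phi_k,\qquad
\beta_{2k}=\alpha_{2k+1}\cos\phi_k,\nonumber\\
\beta_{n-1}=-\alpha_{n-1}\sin\phi_{N-1}.\label{beta}
\end{gather}
We also set $\alpha_0=\alpha_n=\beta_0=0$ and $\phi_0=\pi/2$.

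Since $p_{k-1}-p_k=p_{k-1}/(n-2k)=p_k/(n-2k-1)$, the angles satisfy
\begin{equation}
\alpha_{2k}\tan\phi_k=\alpha_{2k-1}\sin\phi_{k-1}
=\theta\Lambda\sqrt{p_{k-1}/S_{k-1}}.\label{angles}
\end{equation}
Hence $\beta_{2k-1}^2\le\Lambda^2(n-2+\theta^2)$, and no $|\alpha_j|$,
$|\beta_j|$ or $\gamma$ exceeds $J$. Moreover,
\begin{equation}
\sum_{k=1}^{N-1}\tan^2\phi_k\le\sum_{k=1}^{N-1}(S_k-S_{k-1})\le\theta^2.
\label{small}
\end{equation}

Equation \eqref{ME} is the weak-coupling master equation, in a rotating
frame, of the driven Ising chain
\begin{equation}
H_{\rm lab}=-\frac\omega2\sum_{j=1}^{n-1}\sigma^z_j\sigma^z_{j+1}
+\sum_{j=1}^nf_j(t)\sigma^x_j+\sigma^y_1X_{\cal B}+H_{\cal B},\label{lab}
\end{equation}
where $X_{\cal B}$ is an observable of a zero-temperature reservoir with
Hamiltonian $H_{\cal B}$, see Appendix~\ref{app:ME}. The two end TLS are
driven at frequency $\omega$. The others feel static fields and a weak second
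harmonic, which is removed in section~\ref{sec:mono}. The change of frame
leaves $\rho_\pm$ invariant. The bounds obtained below for our chain are
exact statements about \eqref{ME}, and do not depend on this interpretation.

\section{TLS Hamiltonian}\label{sec:H}

We introduce the Majorana operators
\begin{equation}
a_j=\sigma^x_1\cdots\sigma^x_{j-1}\sigma^z_j,\qquad
b_j=\sigma^x_1\cdots\sigma^x_{j-1}\sigma^y_j,
\end{equation}
and the fermions $c_j=(a_{j+1}+ib_j)/2$ for $1\le j\le n$, with
$a_{n+1}=a_1$. Then $c_1=c$, and
\begin{align}
c_j^\dag c_j&=\tfrac12(1-\sigma^z_j\sigma^z_{j+1})\qquad(j<n),\nonumber\\
c_n^\dag c_n&=\tfrac12(1+\sigma^x_1\cdots\sigma^x_n\,\sigma^z_1\sigma^z_n).
\end{align}
The first $n-1$ fermions are the domain walls, and $c_n$ is the nonlocal edge
mode of Kitaev \cite{Kit}. Their vacuum is $\ket{\Scs^-}$. In $\ket{\Scs^+}$,
only the mode $c_n$ is occupied.

Using $\sigma^y_j\sigma^z_{j+1}=-ia_ja_{j+1}$ and
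$\sigma^z_j\sigma^y_{j+1}=ib_jb_{j+1}$, we find
\begin{equation}
H=\frac i4\big(a^TAa+b^TBb\big),\label{HAB}
\end{equation}
where $A$ and $B$ are the real antisymmetric tridiagonal matrices with
$A_{j,j+1}=\alpha_j$ and $B_{j,j+1}=\beta_j$. The couplings \eqref{beta} were
chosen so that $B$ is the Lanczos form of $A$ started from the second site.
Let us check this directly.

Denote the canonical basis of $\mathbb R^n$ by $e_j$. We set $w_0=e_1$ and,
for $1\le k\le N-1$,
\begin{align}
r_{2k}&=\cos\phi_k\,e_{2k+1}-\sin\phi_k\,w_{k-1},\nonumber\\
w_k&=\sin\phi_k\,e_{2k+1}+\cos\phi_k\,w_{k-1}.\label{rot}
\end{align}
Together with $r_{2k-1}=e_{2k}$ for $1\le k\le N$ and $r_n=w_{N-1}$, this
defines an orthonormal basis $r_1,\ldots,r_n$. We have
$Ae_{2k}=\alpha_{2k-1}e_{2k-1}-\alpha_{2k}e_{2k+1}$ and
$e_{2k-1}=\cos\phi_{k-1}\,r_{2k-2}+\sin\phi_{k-1}\,w_{k-1}$. With
\eqref{beta} and \eqref{angles}, it follows that
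\begin{equation}
Ar_{2k-1}=\beta_{2k-2}\,r_{2k-2}-\beta_{2k-1}\,r_{2k}\qquad(1\le k\le N).
\end{equation}
The vectors $r_{2k}$ are supported on odd sites, between which $A$ has no
matrix element. Since $A$ is antisymmetric, all its elements in the new basis
are thus known, and
\begin{equation}
R^TAR=B,\qquad Re_1=e_2,
\end{equation}
where $R$ is the orthogonal matrix with columns $r_j$.

The operators $d=(a+iRb)/2$ therefore form a set of $n$ canonical fermions,
in terms of which
\begin{equation}
H=i\sum_{j,k}A_{jk}\,d_j^\dag d_k,\qquad c=d_2.\label{Hd}
\end{equation}
The Hamiltonian conserves the number ${\cal N}=\sum_jd_j^\dag d_j$, and the
reservoir can only lower it.

\section{TLS asymptotic state}\label{sec:as}

By \eqref{Hd}, the vacuum $\ket\Psi$ of the fermions $d_j$ is a steady state.
To write it explicitly, consider the unitary operators
\begin{equation}
U_k=\cos(\phi_k/2)+\sin(\phi_k/2)\,a_{2k+1}a_1,
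\end{equation}
and $U=U_1U_2\cdots U_{N-1}$. Conjugation by $U_k$ maps $a_1$ to
$\cos\phi_k\,a_1+\sin\phi_k\,a_{2k+1}$ and $a_{2k+1}$ to
$\cos\phi_k\,a_{2k+1}-\sin\phi_k\,a_1$, and fixes the other Majorana
operators. Comparison with \eqref{rot} gives
\begin{equation}
Uc_jU^\dag=\tfrac12(r_j\cdot a+ib_j)=(R^Td)_j,\label{UcU}
\end{equation}
and hence $\ket\Psi=U\ket{\Scs^-}$.

The operator $a_{2k+1}$ creates or destroys a wall on the bond $2k$, whereas
$a_1=\sigma^z_1$ does not affect the walls. When the product $U$ is expanded,
only the term made of cosines leaves the chain without walls. Thus,
\begin{align}
|\langle\Scs^-|\Psi\rangle|^2&=\prod_k\frac{1+\cos\phi_k}2
\ge\prod_k\sqrt{\cos\phi_k}\nonumber\\
&=S_{N-1}^{-1/4}\ge1-\frac{\theta^2}4,\label{fid}
\end{align}
whatever the length of the chain.

We turn to the approach to $\ket\Psi$. For a real symmetric matrix $Q$, let
$V=\sum_{j,k}Q_{jk}d_j^\dag d_k$. From \eqref{Hd} and the anticommutation
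relations, the adjoint generator acts as
\begin{equation}
{\cal L}^\dag V=\sum_{j,k}(K^TQ+QK)_{jk}\,d_j^\dag d_k,
\end{equation}
where $K=A-(\gamma/2)e_2e_2^T$. In Appendix~\ref{app:Lyap}, we construct a
matrix $Q$ such that
\begin{equation}
1\le Q\le\frac72,\quad K^TQ+QK\le-\Gamma Q,\quad
\Gamma=\frac{\theta J}{5n}.\label{Q}
\end{equation}
Second quantization preserves matrix inequalities, and so
\begin{equation}
1-\ket\Psi\bra\Psi\le{\cal N}\le V\le\frac72{\cal N},\qquad
{\cal L}^\dag V\le-\Gamma V.\label{V}
\end{equation}
Consequently, $\langle V\rangle_t\le e^{-\Gamma t}\langle V\rangle_0$.

The initial value of $\cal N$ is at most $n$, and is small if there are few
walls. Indeed, the operator \eqref{UcU} equals
$c_j+(r_j-e_{j+1})\cdot a/2$, with $e_{n+1}=e_1$. The inequality
$(X+Y)^\dag(X+Y)\le2X^\dag X+2Y^\dag Y$ then gives
\begin{equation}
{\cal N}\le2\sum_{j=1}^nc_j^\dag c_j+\sum_{j=1}^n(1-r_j\cdot e_{j+1}).
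\end{equation}
The last sum equals $\sum_k(1-\cos\phi_k)+1-\prod_k\cos\phi_k$, which is at
most $2\theta^2<1$ by \eqref{small}. For any initial state, we thus have
\begin{equation}
1-\bra\Psi\rho(t)\ket\Psi\le\frac72\,\nu\,e^{-\Gamma t},\quad
\nu=\min\{n,2n_w+3\},\label{conv}
\end{equation}
where $n_w$ is the mean initial number of walls. In particular, $\ket\Psi$ is
the only steady state.

The following picture, which plays no role in the proofs, explains these
scalings. The weak couplings $\alpha_1$ and $\beta_{n-1}$ create walls at the
two ends. For the wall mode of zero energy, the two amplitudes cancel if the
chain is in $\ket{\Scs^-}$, and add up to about $\theta J/n$ if it is in
$\ket{\Scs^+}$. This mode is damped at a comparable rate, so the unwanted
state is removed in a time of order $n/\theta J$. The other modes are detuned
by at least a quantity of order $J/n$, and only dress the target with a
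weight of order $\theta^2$.

\section{Schr\"odinger cat regime}\label{sec:cat}

We measure distances with $D(\rho,\rho')=\sqrt{1-F(\rho,\rho')}$, where
$F(\rho,\rho')=\|\sqrt\rho\sqrt{\rho'}\|_1^2$. The infidelity of $\rho$ is
$D(\rho,\rho_-)^2$. We will use four standard facts \cite{GLN,NC}. The
function $D$ obeys the triangle inequality, it does not increase under
quantum channels, $\|\rho-\rho'\|_1\le2D(\rho,\rho')$, and $F$ is at least
the squared overlap of any two purifications.

For $0<\varepsilon\le1/16$, take $\theta=2\sqrt\varepsilon$. Equations
\eqref{fid} and \eqref{conv} show that, from any initial state, our chain
satisfies
\begin{equation}
D(\rho(t),\rho_-)\le\sqrt\varepsilon
+\sqrt{\frac{7\nu}2}\,\exp\Big(-\frac{J\sqrt\varepsilon}{5n}\,t\Big).
\label{main}
\end{equation}

We compare this with the most general local dynamics. Consider a chain of
$n\ge3$ sites of arbitrary finite dimensions. On each site, let $\sigma^z_j$
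be a Hermitian unitary operator with two chosen eigenvectors of eigenvalues
$\pm1$, from which $\ket\Up$, $\ket\Dn$ and $\rho_\pm$ are built as before.
We call a generator \emph{local of strength $v$} if it is a sum
$\sum_j{\cal L}_j(t)$, where ${\cal L}_j(t)$ is a Lindblad generator on the
sites $j$ and $j+1$, piecewise continuous in time, of diamond norm at most
$v$. We say that a dynamics \emph{holds the cat to accuracy $\varepsilon$} if
it has a solution $\rho_*(t)$ whose infidelity is at most $\varepsilon$ at
all times $t\ge0$. This solution can be a steady state, or the periodic state
of a driven system. The generator \eqref{ME} is local of strength $4J$, and
holds the cat to accuracy $\theta^2/4$.

We will prove that, if a local generator of strength $v$ holds the cat to
accuracy $\varepsilon\ge2^{-n}$, then the solution starting from $\rho_+$
obeys
\begin{equation}
\bra{\Scs^-}\rho(t)\ket{\Scs^-}\le64\,\varepsilon\,\lceil t/t_0\rceil^2,
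\qquad t_0=\frac n{350\,v}.\label{lower}
\end{equation}
Interactions of any fixed range reduce to this case by grouping sites, which
only changes the constant in $t_0$. Ising terms $\sigma^z_j\sigma^z_{j+1}$ of
unlimited strength can be added as well. In the interaction picture with
respect to them, $\rho_\pm$ are unchanged, and each remaining term keeps its
norm and spreads by at most one site on each side.

\subsection{No fast relaxation to a Schr\"odinger cat}\label{sec:nogo}

Let $\Phi$ be the channel produced by a local generator of strength $v$
during a time interval of length at most $t_0$. The key point is that $\Phi$
cannot preserve one cat state without preserving the other one to a
comparable accuracy. For any $\delta\ge2^{-n/2}$,
\begin{equation}
D(\Phi\rho_-,\rho_-)\le\delta\quad\Longrightarrow\quad
D(\Phi\rho_+,\rho_+)\le4\delta.\label{key}
\end{equation}

To prove this, we can assume $\delta\le1/4$. By the Lieb-Robinson estimate of
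Appendix~\ref{app:LR}, there are Hermitian operators $O$ and $O'$ of norm at
most $1$ such that
\begin{equation}
\|\Phi^\dag(\sigma^z_1)-O\|\le2^{-n},\quad
\|\Phi^\dag(\sigma^z_1\sigma^z_n)-OO'\|\le2^{-n}.\label{LR}
\end{equation}
They act on disjoint sets of sites, and at least one site belongs to neither
set. Hence $O$ and $OO'$ have no matrix element between $\ket\Up$ and
$\ket\Dn$. Let $m_s=\bra sO\ket s$ and $m'_s=\bra sO'\ket s$ for
$s=\Up,\Dn$.

In the state $\Phi\rho_-$, the hypothesis gives
$\langle\sigma^z_1\sigma^z_n\rangle\ge1-2\delta^2$ and
$|\langle\sigma^z_1\rangle|\le2\delta$. Since $2^{-n}\le\delta^2$, it follows
from \eqref{LR} that
\begin{gather}
\frac{|m_\Up|+|m_\Dn|}2\ge\frac{m_\Up m'_\Up+m_\Dn m'_\Dn}2\ge1-3\delta^2,
\nonumber\\
\frac{|m_\Up+m_\Dn|}2\le2\delta+\delta^2<1-3\delta^2.
\end{gather}
The sum $|m_\Up|+|m_\Dn|$ equals the larger of $|m_\Up\pm m_\Dn|$. Therefore
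$|m_\Up-m_\Dn|/2\ge1-3\delta^2$. The left side is the modulus of
$\bra{\Scs^+}O\ket{\Scs^-}$, and so
\begin{equation}
|\bra{\Scs^+}\Phi^\dag(\sigma^z_1)\ket{\Scs^-}|\ge1-4\delta^2.
\end{equation}
If $W$ is a Stinespring isometry of $\Phi$, this matrix element is the
overlap of $W\ket{\Scs^+}$ and $\sigma^z_1W\ket{\Scs^-}$. These vectors
purify $\Phi\rho_+$ and $\sigma^z_1(\Phi\rho_-)\sigma^z_1$, whose distance is
thus at most $\sqrt8\,\delta$. The second of these states is within $\delta$
of $\sigma^z_1\rho_-\sigma^z_1=\rho_+$. As $1+\sqrt8<4$, this proves
\eqref{key}.

Suppose now that the cat is held to accuracy $\varepsilon\ge2^{-n}$, and let
$\Phi$ be the evolution from $t$ to $t'\le t+t_0$. Then
\begin{equation}
D(\Phi\rho_-,\rho_-)\le D(\Phi\rho_-,\Phi\rho_*(t))+D(\rho_*(t'),\rho_-)
\le2\sqrt\varepsilon,
\end{equation}
and \eqref{key} gives $D(\Phi\rho_+,\rho_+)\le8\sqrt\varepsilon$. For
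successive intervals, the triangle inequality and contractivity imply
\begin{equation}
D(\Phi_k\cdots\Phi_1\rho_+,\rho_+)\le\sum_{i=1}^kD(\Phi_i\rho_+,\rho_+),
\label{steps}
\end{equation}
as in the hybrid argument for quantum search \cite{BBBV}. Thus
$D(\rho(t),\rho_+)\le8\sqrt\varepsilon\,\lceil t/t_0\rceil$. Since the two
cat states are orthogonal, \eqref{lower} follows.

\subsection{Optimal steady Schr\"odinger cat state}

Let $\tau$ be the first time at which the chain, initially in $\rho_+$,
reaches the fidelity $1/2$ with the target. It is the time needed to repair a
single phase flip. Equation \eqref{lower} shows that any local generator of
strength $4J$ that holds the cat to accuracy $\varepsilon\ge2^{-n}$ has
\begin{equation}
\tau\ge\frac n{1400J}\Big(\frac1{\sqrt{128\,\varepsilon}}-1\Big).
\end{equation}
For our chain, \eqref{main} shows that the fidelity exceeds $1/2$ at all
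times $t\ge5n\ln(17\nu)/(2J\sqrt\varepsilon)$. For $\rho_+$ we have $\nu=3$,
and hence
\begin{equation}
\tau\le\frac{10\,n}{J\sqrt\varepsilon}.
\end{equation}
The two bounds agree up to a constant factor, uniformly for
$2^{-n}\le\varepsilon\le10^{-3}$. For an arbitrary initial state, $\nu\le n$,
so the worst-case time is optimal up to a factor of order $\ln n$.

An odd number of TLS can also be treated. Append a TLS $n+1$ that decays to
its spin-up state at rate $J$, and conjugate the whole generator by the
controlled-NOT gate from TLS $n$ to TLS $n+1$. This gate maps
$\ket{\Scs^-}$, with the new spin up, to the cat state of $n+1$ TLS. It turns
one term of $H$ into a three-site term, and the new jump operator into a
two-site one. The steady fidelity is unchanged, and \eqref{conv} only
acquires an additional term $e^{-Jt}$.

\subsection{Local perturbations}\label{sec:pert}

We add to \eqref{ME} arbitrary Lindblad generators ${\cal M}_j(t)$, each
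acting on one TLS or on two neighbouring ones, with diamond norms at most
$\mu_j$. They can describe noise or errors in the couplings, and need not be
quadratic in the fermions. Let $\mu=\sum_j\mu_j$. Although $V$ is nonlocal,
we show in Appendix~\ref{app:pert} that
\begin{equation}
\|{\cal M}_j^\dag V\|\le14\mu_j.\label{MV}
\end{equation}
With \eqref{V}, this gives
$\partial_t\langle V\rangle\le-\Gamma\langle V\rangle+14\mu$, and hence
$\limsup_{t\to\infty}\langle V\rangle\le14\mu/\Gamma$. By \eqref{fid} and
\eqref{V}, $D(\rho,\rho_-)\le\theta/2+\sqrt{\langle V\rangle}$. For any
initial state, the upper limit $\varepsilon_\infty$ of the infidelity at long
times thus obeys
\begin{equation}
\varepsilon_\infty\le\frac{\theta^2}2+\frac{140\,n\mu}{\theta J}.
\label{noise}
\end{equation}
If $n\mu\le J/8$, we can choose $\theta=(n\mu/J)^{1/3}$, which gives
\begin{equation}
\varepsilon_\infty\le141\,(n\mu/J)^{2/3}.\label{noise2}
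\end{equation}

A pure state that factorizes across some bipartition has a fidelity of at
most $1/2$ with the cat state, and so does any mixture of such states. The
perturbed chain therefore remains genuinely $n$-partite entangled at long
times whenever $n\mu\le J/5000$.

A reservoir temperature $T>0$ adds the jump operator $c^\dag$ with rate
$\gamma e^{-\omega/T}$, for which $\mu=4\theta Je^{-\omega/T}$. The last term
of \eqref{noise} is then $560\,ne^{-\omega/T}$. A temperature of order
$\omega/\ln(n/\varepsilon)$ is thus low enough.

\subsection{Best fidelity under dephasing}

Consider now a local generator of strength $v$, supplemented by the dephasing
term $\kappa\sum_j(\sigma^z_j\rho\sigma^z_j-\rho)$. We show that, if the
total dynamics holds the cat to accuracy $\varepsilon\ge2^{-n}$, then
\begin{equation}
\varepsilon\ge\frac1{1200}\min\Big\{1,\Big(\frac{n^2\kappa}v\Big)^{2/3}\Big\}.
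\label{deph}
\end{equation}
For our chain, $\mu=2n\kappa$, and \eqref{noise2} gives
$\varepsilon_\infty\le224\,(n^2\kappa/J)^{2/3}$. The exponent $2/3$ and the
combination $n^2\kappa$ are therefore optimal, as long as the right side of
\eqref{deph} exceeds $2^{-n}$.

Let $\Phi_{t',t}$ be the evolution without dephasing. Duhamel's formula reads
\begin{multline}
\rho_*(t')=e^{-n\kappa(t'-t)}\Phi_{t',t}\,\rho_*(t)\\
+\kappa\sum_j\int_t^{t'}\!ds\,e^{-n\kappa(t'-s)}\,
\Phi_{t',s}\big[\sigma^z_j\rho_*(s)\sigma^z_j\big],\label{Duh}
\end{multline}
and all the terms on the right are positive operators. We can assume
$\varepsilon\le1/676$, since otherwise \eqref{deph} holds. Set
$t_1=\min\{t_0,1/n\kappa\}$.

For $t'-t\le t_1$, the first term of \eqref{Duh} shows that the infidelity of
$\Phi_{t',t}\,\rho_*(t)$ is at most $e\varepsilon<4\varepsilon$. Hence
$D(\Phi_{t',t}\,\rho_-,\rho_-)\le3\sqrt\varepsilon$, and \eqref{key} gives
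$D(\Phi_{t',t}\,\rho_+,\rho_+)\le12\sqrt\varepsilon$.

We now use the second term of \eqref{Duh}, with $t=0$ and $t'=kt_1$, where
$k=\lfloor1/(26\sqrt\varepsilon)\rfloor\ge1/(52\sqrt\varepsilon)$. The state
$\sigma^z_j\rho_*(s)\sigma^z_j$ is within $\sqrt\varepsilon$ of $\rho_+$. By
\eqref{steps}, its image under $\Phi_{t',s}$ is within
$(12k+1)\sqrt\varepsilon\le1/2$ of $\rho_+$. Therefore
\begin{equation}
\varepsilon\ge\bra{\Scs^+}\rho_*(t')\ket{\Scs^+}
\ge\frac34\big(1-e^{-n\kappa kt_1}\big).
\end{equation}
As $\varepsilon\le1/676$, this requires $n\kappa kt_1<1$, and so $t_1=t_0$.
The right side is then at least $0.47\,n\kappa kt_0$. Inserting the values of
$k$ and $t_0$ yields $\varepsilon^{3/2}\ge n^2\kappa/(40000\,v)$, which
implies \eqref{deph}.

\subsection{Monochromatic field}\label{sec:mono}

Without the second harmonic, the environment in \eqref{lab} consists of one
reservoir and one monochromatic field, as in Ref.~\cite{Cam}, but both act
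only at the ends of the chain. The couplings $\alpha_j$ and $\beta_{j-1}$,
for $2\le j\le n-1$, are then both replaced by their mean, see
Appendix~\ref{app:ME}. This is a Hamiltonian perturbation $\delta H$, with
\begin{equation}
\mu\le\sum_{j=2}^{n-1}|\alpha_j-\beta_{j-1}|
\le J\sum_k\Big(\frac1{\cos\phi_k}-\cos\phi_k\Big)\le\theta^2J
\end{equation}
by \eqref{small}.

For Hamiltonian perturbations, \eqref{noise} can be sharpened. The operator
$i[\delta H,V]$ has norm at most $14\mu$, and its average in $\ket\Psi$ is
zero because $V\ket\Psi=0$. Its average in $\rho$ is hence at most
$14\mu\|\rho-\ket\Psi\bra\Psi\|_1\le28\mu\sqrt{\langle V\rangle}$. Thus
$\partial_t\langle V\rangle\le-\Gamma\langle V\rangle/2+(28\mu)^2/2\Gamma$,
and
\begin{equation}
D(\rho(t),\rho_-)\le\frac\theta2+\frac{28\mu}\Gamma
+\sqrt{\frac{7\nu}2}\,e^{-\Gamma t/4}.
\end{equation}
Here $28\mu/\Gamma\le140\,n\theta$. With $\theta=\sqrt\varepsilon/(141n)$,
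the asymptotic infidelity is at most $\varepsilon$, and the transient decays
on a time scale of order $n^2/(J\sqrt\varepsilon)$. A single frequency is
therefore enough to obtain a steady cat state in polynomial time. We have not
shown that it is enough to reach the optimal time.

\section{Conclusion}\label{sec:concl}

We have shown that a steady Schr\"odinger cat state requires neither a
collective bath nor auxiliary systems. A periodically driven Ising chain,
cooled through a single TLS, relaxes from any initial state to a pure state
as close to the cat state as desired. The time it takes to repair a phase
flip, of order $n/\sqrt\varepsilon$, is the shortest allowed by locality. Its
infidelity under dephasing, of order $(n^2\kappa)^{2/3}$, is the smallest
possible. Both statements hold up to numerical constants, which we have not
tried to optimize, and for infidelities above $2^{-n}$.

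Several questions remain. We do not know whether the factor $\ln n$ for the
worst initial states can be removed. Our lower bounds apply when the whole
chain is close to the cat state. They cover additional levels, and ancillas
that stay close to a fixed pure product state, but not ancillas that are kept
in other states, for instance as running clocks. Such systems might allow a
faster relaxation. Finally, the construction relies on the fermionic nature
of domain walls in one dimension. It would be interesting to know whether, on
higher-dimensional lattices, the length $n$ can be replaced by the diameter.

\begin{appendix}

\section{Weak-coupling master equation}\label{app:ME}

With $c_0=c_n$, we have $a_j=c_{j-1}+c_{j-1}^\dag$ and $ib_j=c_j-c_j^\dag$.
Hence
\begin{equation}
\sigma^x_j=ia_jb_j=c_{j-1}^\dag c_j+c_{j-1}c_j+{\rm h.c.},\label{sx}
\end{equation}
and \eqref{HAB} becomes
\begin{multline}
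H=\frac i2\sum_{j=1}^n\big[(\alpha_j+\beta_{j-1})\,c_{j-1}^\dag c_j\\
+(\alpha_j-\beta_{j-1})\,c_{j-1}c_j\big]+{\rm h.c.}\label{Hc}
\end{multline}
Up to a constant, the Ising term of \eqref{lab} is
$\omega\sum_{j<n}c_j^\dag c_j$. It is removed by passing to the frame defined
by $\exp(-i\sum_{j<n}\chi_jc_j^\dag c_j)$, where $\chi_j=\omega t-j\pi/2$.
This operator acts trivially on the states without walls. It multiplies $c_j$
by $e^{-i\chi_j}$ for $j<n$, and leaves $c_n$ unchanged.

We choose the fields $f_1=-\alpha_1\sin\chi_1$,
$f_n=\beta_{n-1}\sin\chi_{n-1}$ and, for $2\le j\le n-1$,
\begin{equation}
f_j=\frac{\alpha_j+\beta_{j-1}}2
-(\alpha_j-\beta_{j-1})\sin(\chi_{j-1}+\chi_j).
\end{equation}
Using \eqref{sx}, the time average of $\sum_jf_j\sigma^x_j$ in the rotating
frame is exactly \eqref{Hc}. Dropping the second harmonic cancels the terms
$c_{j-1}c_j$ with $2\le j\le n-1$ and changes nothing else, as stated in
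section~\ref{sec:mono}.

The reservoir couples to $\sigma^y_1=-i(c-c^\dag)$, which contains only the
Bohr frequencies $\pm\omega$. We make the usual Born-Markov and secular
approximations \cite{BP}. They apply, at fixed $n$, when $J$ is small
compared with $\omega$ and with the inverse correlation time of the
reservoir. They give the jump operators $c$ and $c^\dag$, with rates $\gamma$
and $\gamma e^{-\omega/T}$, and a Lamb shift proportional to $c^\dag c$,
which is compensated by retuning the first Ising coupling. At $T=0$, this is
\eqref{ME}. We do not estimate the corrections to these approximations.

\section{Lyapunov function}\label{app:Lyap}

We construct $q(x)=x^TQx$ by adding cross terms to $|x|^2$, as in the method
of hypocoercivity \cite{Vil}. In units where $\Lambda=1$, let
$g=\theta/\sqrt{n-1}$, so that $\gamma=2g(n-1)$. The equation $\dot x=Kx$,
for $x\in\mathbb R^n$, reads
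\begin{equation}
\dot x_j=\alpha_jx_{j+1}-\alpha_{j-1}x_{j-1}-\frac\gamma2\delta_{j2}\,x_2.
\end{equation}
We write $\xi=\sqrt{n-1}\,x_2$ and $s=\sum_{j\ge2}x_j^2$. Then
$\partial_t|x|^2=-2g\xi^2$.

The first cross term is
\begin{equation}
q_1=\sum_{j=1}^{n-1}\alpha_jx_jx_{j+1}+\frac\gamma4(2x_1^2+x_2^2).
\end{equation}
The time derivatives of its two parts are
\begin{gather}
\sum_{j=1}^n(\alpha_{j-1}^2-\alpha_j^2)x_j^2
-\frac\gamma2x_2(\alpha_2x_3+\theta x_1),\nonumber\\
\frac\gamma2x_2(\alpha_2x_3+\theta x_1)-\frac{\gamma^2}4x_2^2.
\end{gather}
The choice \eqref{alpha} makes $\alpha_{j-1}^2-\alpha_j^2=1$ for all $j\ge3$.
For $j=1$ and $j=2$, this difference is $-\theta^2$ and $\theta^2-n+2$. Hence
\begin{equation}
\dot q_1=s-\theta^2x_1^2-\Big(1+\theta^2-\frac{\theta^2}{n-1}\Big)\xi^2.
\end{equation}

The second cross term controls $x_1$. Define $z_1=1$ and
$z_{k+1}=z_k\alpha_{2k}/\alpha_{2k+1}$ for $k<N$. The numbers
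$Y_k=(n-2k+1)z_k^2$ satisfy $Y_k-Y_{k+1}=z_k^2$ and $Y_N=z_N^2$. Thus
$\sum_{k=1}^Nz_k^2=Y_1=n-1$, and
\begin{equation}
y=\frac1{\sqrt{n-1}}\sum_{k=1}^Nz_kx_{2k}
\end{equation}
obeys $y^2\le s$. In $\dot y$, the terms in $x_3,x_5,\ldots$ cancel, which
leaves $\dot y=-gx_1-\theta x_2$. Since $\dot x_1=\theta x_2$, the form
$q_2=x_1y+x_1^2/2$ satisfies
\begin{equation}
\dot q_2=g(\xi y-x_1^2).
\end{equation}

We take $q=2|x|^2-gq_1+q_2$. Using $\theta\le1/2$ and
$\xi y\le\xi^2+s/4$, we get
\begin{equation}
\frac{\dot q}g\le-(3-\theta^2)\xi^2+\xi y-s-(1-\theta^2)x_1^2
\le-\frac34|x|^2.\label{qdot}
\end{equation}
To bound $q$ itself, we write
\begin{multline}
q=2|x|^2-g\sum_j\alpha_jx_jx_{j+1}\\
+\Big[x_1y+\Big(\frac12-\theta^2\Big)x_1^2-\frac{\theta^2}2x_2^2\Big].
\label{qform}
\end{multline}
As $g\alpha_j\le\theta$, the second term has modulus at most $|x|^2/2$. The
inequalities $-3x_1^2/4-s/3\le x_1y\le(x_1^2+s)/2$ show that the bracket lies
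between $-|x|^2/2$ and $|x|^2$. Therefore $|x|^2\le q\le7|x|^2/2$, and
\eqref{qdot} gives $\dot q\le-3gq/14$. In the original units,
$g=\theta J/(n-1)$, so that $3g/14>\Gamma$. This proves \eqref{Q}.

\section{Locality estimate}\label{app:LR}

The bound \eqref{LR} is a Lieb-Robinson estimate for open systems
\cite{Pou,BK}. We derive it to fix the constants. Let
$\ell=\lfloor(n-1)/2\rfloor$, so that $n/4\le\ell<n/2$. Let $X$ be
$\sigma^z_1$ or $\sigma^z_1\sigma^z_n$, and let $X(u)$ be its Heisenberg
evolution over the last $u$ units of time of the interval considered. We
define $X_k(u)$ in the same way, keeping only the terms ${\cal L}_j$ with
$j\le k$ or $j\ge n-k$. Thus $X_0=X$, and we set $X_{-1}=0$.

The operator $X_k$ is supported on the first $k+1$ and the last $k+1$ sites.
The adjoint of a Lindblad generator annihilates any operator that acts
trivially on its support. For $k<\ell$, the only omitted terms that can act
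on $X_k$ are therefore ${\cal L}_{k+1}^\dag$ and ${\cal L}_{n-k-1}^\dag$, and
both annihilate $X_{k-1}$. Heisenberg evolutions do not increase the norm, so
Duhamel's formula bounds both $\|X(u)-X_k(u)\|$ and
$\|X_{k+1}(u)-X_k(u)\|$ by
\begin{equation}
2v\int_0^udu'\,\|X_k(u')-X_{k-1}(u')\|.
\end{equation}
By induction, $\|X_k-X_{k-1}\|\le(2vu)^k/k!$. For $u\le t_0$, we obtain
\begin{equation}
\|X(u)-X_{\ell-1}(u)\|\le\frac{(2vu)^\ell}{\ell!}
\le\Big(\frac{8e}{350}\Big)^\ell\le16^{-\ell}\le2^{-n}.
\end{equation}
The truncated evolution is a product of two channels, acting on the first
$\ell$ and on the last $\ell$ sites, and $2\ell<n$. The images $O$ of
$\sigma^z_1$ and $O'$ of $\sigma^z_n$ under their adjoints have all the
properties used in section~\ref{sec:nogo}.

\section{Influence of a local perturbation}\label{app:pert}

Here we prove \eqref{MV}. Since $Q$ is real and symmetric,
\begin{equation}
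V=\frac12\mathrm{Tr}\,Q+\frac i2a^TMb,\qquad M=QR,
\end{equation}
and $\|M\|\le7/2$. Let $P_l$ be the projector onto the first $l$ coordinates
of $\mathbb R^n$, and $\bar P_l=1-P_l$. We first show that the off-diagonal
blocks $P_lM\bar P_l$ and $\bar P_lMP_l$ have rank at most $3$.

By \eqref{qform}, $Q$ is tridiagonal apart from its first row and column, so
its off-diagonal blocks have rank at most $2$. The column $r_j$ of $R$ is
supported on the first $j+1$ coordinates, so $\bar P_lRP_l$ has at most one
nonzero column. For $2k>l$, \eqref{rot} shows that $P_lr_{2k}$ and $P_lw_k$
are multiples of $P_lw_{k-1}$, while $P_lr_j=0$ for odd $j>l$. All the
columns of $P_lR\bar P_l$ are thus parallel. The claim now follows from
\begin{equation}
P_lM\bar P_l=(P_lQP_l)(P_lR\bar P_l)+(P_lQ\bar P_l)(\bar P_lR\bar P_l)
\end{equation}
and from the same identity with $P_l$ and $\bar P_l$ exchanged.

For a generator $\cal M$ acting on the TLS $j$ and $j+1$, we write
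$M=P_{j-1}MP_{j-1}+\bar P_{j+1}M\bar P_{j+1}+M'$, where
\begin{equation}
M'=P_{j-1}M\bar P_{j-1}+(P_{j+1}-P_{j-1})M+\bar P_{j+1}MP_{j+1}.
\end{equation}
The first block of $M$ contributes to $V$ an operator on the TLS
$1,\ldots,j-1$. The second one contributes an operator on the TLS
$j+2,\ldots,n$, because the strings of $\sigma^x$ cancel in each product
$a_ib_k$. Both are annihilated by ${\cal M}^\dag$.

The three terms of $M'$ have ranks at most $3$, $2$ and $3$, and norms at
most $7/2$. The trace norm of $M'$ is hence at most $28$. For real unit
vectors $u$ and $u'$, the operator $(u\cdot a)(u'\cdot b)$ is unitary. The
singular value decomposition of $M'$ then gives $\|a^TM'b/2\|\le14$, and
\eqref{MV} follows.

\end{appendix}

\begin{thebibliography}{99}

\bibitem{Kraus} B. Kraus, H.P. B\"uchler, S. Diehl, A. Kantian, A. Micheli,
P. Zoller, Phys. Rev. A \textbf{78}, 042307 (2008)

\bibitem{VWC} F. Verstraete, M.M. Wolf, J.I. Cirac, Nat. Phys. \textbf{5},
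633 (2009)

\bibitem{TV} F. Ticozzi, L. Viola, Quantum Inf. Comput. \textbf{14}, 265
(2014), arXiv:1304.4270

\bibitem{MS} V. Martin, A. Sarlette, \emph{Stabilization of approximate GHZ
state with quasi-local couplings}, arXiv:2306.05070

\bibitem{Cam} S. Camalet, \emph{Steady Schr\"odinger cat state of a driven
Ising chain}, Eur. Phys. J. B \textbf{86}, 176 (2013)

\bibitem{RRS} F. Reiter, D. Reeb, A.S. S\o rensen, Phys. Rev. Lett.
\textbf{117}, 040501 (2016), arXiv:1501.06611

\bibitem{JTV} P.D. Johnson, F. Ticozzi, L. Viola, Quantum Inf. Comput.
\textbf{16}, 657 (2016)

\bibitem{Deb} B. Debecker, P. Westhoff, V. So, S. Paeckel, G. Pagano,
J. Martin, M. Moroder, F. Damanet, \emph{Generating multipartite entanglement
via structured-bath engineering}, arXiv:2610.38807

\bibitem{BHV} S. Bravyi, M.B. Hastings, F. Verstraete, Phys. Rev. Lett.
\textbf{97}, 050401 (2006)

\bibitem{KP} R. K\"onig, F. Pastawski, Phys. Rev. B \textbf{90}, 045101
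(2014)

\bibitem{PC} A. Pocklington, A.A. Clerk, \emph{Universal time-entanglement
trade-off in open quantum systems}, arXiv:2404.03625

\bibitem{YC} Y. Yanay, A.A. Clerk, Phys. Rev. A \textbf{98}, 043615 (2018)

\bibitem{PWYC} A. Pocklington, Y.-X. Wang, Y. Yanay, A.A. Clerk, Phys. Rev. B
\textbf{105}, L140301 (2022)

\bibitem{Pro} T. Prosen, New J. Phys. \textbf{10}, 043026 (2008)

\bibitem{Lin} A. Lingenfelter, M. Yao, A. Pocklington, Y.-X. Wang, A. Irfan,
W. Pfaff, A.A. Clerk, \emph{Exact results for a boundary-driven double spin
chain and resource-efficient remote entanglement stabilization},
arXiv:2307.09482

\bibitem{Kit} A.Yu. Kitaev, Phys.-Usp. \textbf{44}, 131 (2001)

\bibitem{GLN} A. Gilchrist, N.K. Langford, M.A. Nielsen, Phys. Rev. A
\textbf{71}, 062310 (2005)

\bibitem{NC} M.A. Nielsen, I.L. Chuang, \emph{Quantum Computation and Quantum
Information} (Cambridge University Press, 2000), Chap.~9

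\bibitem{BBBV} C.H. Bennett, E. Bernstein, G. Brassard, U. Vazirani, SIAM J.
Comput. \textbf{26}, 1510 (1997)

\bibitem{BP} H.-P. Breuer, F. Petruccione, \emph{The Theory of Open Quantum
Systems} (Oxford University Press, 2002)

\bibitem{Vil} C. Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc.
\textbf{202}, no.~950 (2009)

\bibitem{Pou} D. Poulin, Phys. Rev. Lett. \textbf{104}, 190401 (2010)

\bibitem{BK} T. Barthel, M. Kliesch, Phys. Rev. Lett. \textbf{108}, 230504
(2012)

\end{thebibliography}

\end{document}
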